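\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\BH}{\mathcal B(H)}
\newcommand{\PP}{\mathcal P}
\newcommand{\pss}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Quasi-similarity and invariant subspaces]{Quasi-similarity does not
preserve the existence of invariant subspaces on the Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A classical question of operator theory asks whether an operator which is
quasi-similar to an operator with a non-trivial invariant closed subspace must
have such a subspace too. We answer it in the negative: there are two
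quasi-similar operators $T$ and $S$ on the Hilbert space such that every
non-zero vector has a dense orbit under $T$, while $S$ is reflexive. Among the
operators without non-trivial invariant closed subspaces, we characterize those
which are quasi-similar to an operator having one. We also show that the
Invariant Subset Problem has a positive answer up to quasi-similarity: every
operator on the Hilbert space is quasi-similar to an operator with a non-trivial
invariant closed subset. For contractions of spectral radius one, this subset
can be taken to be a subspace.
\end{abstract}
\maketitle

\section{Introduction}\label{Intro}

Throughout the paper $H$ is a complex separable Hilbert space of infinite
dimension, and $\BH$ is the algebra of bounded operators on $H$. A closed subset
of $H$ is non-trivial if it is not one of the sets $\emptyset$, $\{0\}$ and $H$.
We call $T\in\BH$ \emph{transitive} if it has no non-trivial invariant closed
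subspace, and \emph{minimal} if it has no non-trivial invariant closed subset.
Thus $T$ is minimal when each non-zero vector $x$ is hypercyclic, i.e.\ has a
dense orbit $\{T^{n}x;\ n\ge0\}$. The Invariant Subspace and Subset Problems
asked whether such operators exist.

\par\smallskip
In \cite{GR}, Grivaux and Roginskaya found an operator $T$ and a unitary $V$ such
that one of the vectors $x$ and $Vx$ is hypercyclic for $T$ whenever $x\neq0$.
This gives a minimal action of the free semi-group $\F_{2}^{+}$ on $H$. Both
problems have been settled very recently. After the solution of the
Hyperinvariant Subspace Problem in \cite{O}, a transitive operator was
constructed in \cite{Cl} (see \cite{Ta} for an exposition), and a minimal one by
Badea, Calderaro, Noor and Reis \cite{BCNR}. Further examples are given in
\cite{B} and \cite{BO}.

\par\smallskip
It then becomes possible to ask how robust these counterexamples are. A
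\emph{quasi-affinity} is an injective operator with dense range. Two operators
$T$ and $S$ are \emph{quasi-similar} if there are quasi-affinities $X$ and $Y$
such that
\[
XT=SX\qquad\textrm{and}\qquad YS=TY .
\]
Sz.-Nagy and Foias introduced this relation, and used it to carry invariant
subspaces from one operator to another \cite{SzF}. It preserves the existence of
a non-trivial \emph{hyperinvariant} subspace, that is, of one which is invariant
under the whole commutant $\{T\}'$ (see \cite{Ho}). Whether it preserves the
existence of a non-trivial \emph{invariant} subspace is a long-standing question,
for which we refer to the books \cite{RR} and \cite{Ku}. A negative answer
contains a negative answer to the Invariant Subspace Problem, and as far as we
know the question has remained open after \cite{Cl}.

\par\smallskip
Recall that $S$ is \emph{reflexive} if it has so many invariant closed subspaces
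that any operator preserving all of them is in the weak closure of the
polynomials in $S$. Here is our first result.

\begin{theorem}\label{Th1}
There exist two quasi-similar operators $T$ and $S$ on $H$ such that $T$ has no
non-trivial invariant closed subset, while $S$ is reflexive, and in particular
has non-trivial invariant closed subspaces. There also exists a transitive
quasinilpotent operator which is quasi-similar to a reflexive contraction.
\end{theorem}

For invariant subsets this is a general phenomenon: no minimal action of $\N$ on
$H$ remains minimal throughout its quasi-similarity class.

\begin{theorem}\label{Th2}
Every operator $T\in\BH$ is quasi-similar to an operator which has a non-trivial
invariant closed subset.
\end{theorem}

For invariant subspaces we obtain an exact criterion. Say that an operator $A$
\emph{dominates} an operator $B$ if there is a constant $C$ such that
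$\|Bx\|\le C\|Ax\|$ for every $x\in H$. A \emph{(BCP)-operator} is a completely
non-unitary contraction whose essential spectrum meets the open unit disk $\D$ in
a dominating set. This last condition holds in particular when the essential
spectrum is $\overline{\D}$, which is the only case we use. Brown, Chevreau and
Pearcy \cite{BCP} proved that (BCP)-operators have non-trivial invariant closed
subspaces, and Bercovici, Foias, Langsam and Pearcy \cite{BFLP} proved that they
are reflexive.

\begin{theorem}\label{Th3}
Let $T\in\BH$ be transitive. The following assertions are equivalent:
\begin{enumerate}
\item[(1)] $T$ is quasi-similar to an operator which has a non-trivial invariant
closed subspace;
\item[(2)] for every $r>\|T\|$, the operator $T/r$ is quasi-similar to a
(BCP)-operator with essential spectrum $\overline{\D}$;
\item[(3)] there exists a non-zero operator $A\in\{T\}'$ which dominates none of
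the operators $p(T)$, where $p$ is a non-zero polynomial.
\end{enumerate}
\end{theorem}

So the quasi-similarity class of a transitive operator either consists entirely
of transitive operators, or contains a reflexive one. Assertion (3) follows from
a mild growth condition on the resolvent at a single point of the spectrum
(Proposition \ref{PropSector}). This yields a positive result for classes of
operators in which the Invariant Subspace Problem itself may fail.

\begin{corollary}\label{Cor4}
Let $T\in\BH$ satisfy one of the following conditions:
\begin{enumerate}
\item[(a)] $T$ has spectral radius $1$, and $\|T^{n}\|=O(n^{k})$ for some
$k\ge0$;
\item[(b)] the spectrum of $T$ meets the boundary of its numerical range.
\end{enumerate}
Then $T$ is quasi-similar to an operator which has a non-trivial invariant closed
subspace. In particular, this holds for every operator whose norm equals its
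spectral radius, and thus for every Toeplitz operator on $H^{2}(\D)$.
\end{corollary}

We do not know whether \emph{every} transitive operator satisfies (3), that is,
whether ``subset'' can be replaced by ``subspace'' in Theorem \ref{Th2}.

\par\smallskip
It is well known that quasi-similar operators can have very different spectra, as
one sees by rescaling the blocks of a direct sum of Jordan matrices \cite{Ho}. The
closest earlier work is that of Foias and Pearcy \cite{FP}, who reduce instances
of the Hyperinvariant Subspace Problem to (BCP)-operators by means of
quasi-similarities between \emph{ampliations}. The idea of aiming at a
(BCP)-operator comes from there. An ampliation $T\oplus T\oplus\dots$ is never
transitive, and the difficulty here is to work with the operator $T$ itself, which
has no invariant block that one could rescale. We replace blocks by long pieces of
orbits on which $A$ is negligible. These are provided by a quantitative variant of
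Kaplansky's lemma on locally algebraic operators \cite{Ka}, and we renorm the space
along them as in Rota's model \cite{Ro}.

\par\smallskip
Section \ref{Sec2} describes these renormings. We prove Theorem \ref{Th2} in
Section \ref{Sec3} and Theorem \ref{Th3} in Section \ref{Sec4}. Corollary
\ref{Cor4} and Theorem \ref{Th1} are proved in Section \ref{Sec5}. The recent
counterexamples are used only for Theorem \ref{Th1}, through two statements of the
preprints \cite{B} and \cite{BO} which are recalled there.

\section{Renormings within a quasi-similarity class}\label{Sec2}

Inner products are linear in the first variable. We denote by $\PP_{L}$ the space
of polynomials of degree at most $L$, with $\PP_{-1}=\{0\}$, and by $\|p\|$ the
Euclidean norm of the coefficients of $p$.

\par\smallskip
Two elementary facts will be used repeatedly. If $T$ is transitive, every non-zero
$A\in\{T\}'$ is a quasi-affinity, since its kernel and the closure of its range
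are invariant under $T$. In particular $T-\lambda$ is a quasi-affinity for each
$\lambda\in\C$, and so is $p(T)$ for each polynomial $p\neq0$. Secondly, if
$A\in\{T\}'$ is injective, then $\ran A^{*}$ is dense in $H$ and invariant under
$T^{*}$.

\par\smallskip
All the operators $S$ of this paper are obtained in the following way.

\begin{lemma}\label{LemRenorm}
Let $T\in\BH$, let $A\in\{T\}'$ be a quasi-affinity, and let $(w_{i})_{i\in I}$ be
a countable family of vectors of $\ran A^{*}$ with $\sum_{i}\|w_{i}\|^{2}<\infty$.
Define a norm on $H$ by
\[
|x|^{2}=\|Ax\|^{2}+\sum_{i\in I}|\pss{x}{w_{i}}|^{2}.
\]
If $T$ is bounded for this norm, then its extension $S$ to the completion $K$ of
$(H,|\cdot|)$ is quasi-similar to $T$.
\end{lemma}

\begin{proof}
Set $Xx=(Ax,(\pss{x}{w_{i}})_{i\in I})\in H\oplus\ell^{2}(I)$, and identify $K$
with the closure of the range of $X$. Then $X:H\to K$ is a quasi-affinity and
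$XT=SX$. Let $Y:K\to H$ be the projection onto the first coordinate. Since $YX=A$,
the range of $Y$ is dense, and the relation $YS=TY$ holds on $\ran X$, hence on
$K$.

It remains to see that $Y$ is injective. Write $w_{i}=A^{*}\zeta_{i}$. The
relations $h_{i}=\pss{u}{\zeta_{i}}$ hold for all vectors $(u,(h_{i}))$ of
$\ran X$, and therefore for all vectors of $K$. So a vector of $K$ with $u=0$
vanishes.
\end{proof}

The space $K$ is a separable infinite-dimensional Hilbert space, so $S$ may be
viewed as an operator on $H$. The next lemma supplies the vectors along which the
new norm will differ from $\|Ax\|$. It turns a failure of domination for each
polynomial separately into a failure for all polynomials of a given degree at one
and the same vector.

\begin{lemma}\label{LemIndep}
Let $T\in\BH$, let $A\in\{T\}'$ be injective, and let $L\ge0$. Suppose that $A$
dominates no operator $p(T)$ with $p\in\PP_{L}\setminus\{0\}$. Then for all
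$\varepsilon>0$ and $M>0$ there exists $x\in H$ such that
\[
\|Ax\|<\varepsilon\qquad\textrm{and}\qquad
\|p(T)x\|\ge M\|p\|\quad\textrm{for every }p\in\PP_{L}.
\]
\end{lemma}

\begin{proof}
We argue by induction on $L$, the conclusion being trivial for $L=-1$. By
homogeneity we may take $M=1$. The induction hypothesis gives vectors $x_{i}$,
$i\ge1$, such that
\begin{equation}\label{eq1}
\|Ax_{i}\|<1/i\qquad\textrm{and}\qquad
\|p(T)x_{i}\|\ge i\,\|p\|\quad\textrm{for every }p\in\PP_{L-1}.
\end{equation}
If one of them satisfies the conclusion, we are done. Otherwise, along a
subsequence, there are polynomials $p_{i}\in\PP_{L}$ of norm $1$ which converge to
a polynomial $p$ and satisfy $\|p_{i}(T)x_{i}\|<1$. As $A$ does not dominate
$p(T)$, we can fix a vector $y$ with
\[
\|Ay\|<\varepsilon/2\qquad\textrm{and}\qquad\|p(T)y\|=2 .
\]

We claim that one of the vectors $x_{i}+y$ satisfies the conclusion. Suppose that
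this is false. Then, along a further subsequence, there are polynomials
$q_{i}\in\PP_{L}$ of norm $1$ which converge to a polynomial $q$ and satisfy
$\|q_{i}(T)(x_{i}+y)\|<1$. In particular the sequence $(q_{i}(T)x_{i})$ is bounded.

Let us first check that $q$ is a multiple of $p$. Since $\PP_{L-1}$ has codimension
$1$ in $\PP_{L}$, there are scalars with $|\alpha_{i}|^{2}+|\beta_{i}|^{2}=1$ such
that $r_{i}=\alpha_{i}p_{i}+\beta_{i}q_{i}$ belongs to $\PP_{L-1}$. The sequence
$(r_{i}(T)x_{i})$ is bounded, so $r_{i}\to0$ by \eqref{eq1}. Taking a limit point
of $(\alpha_{i},\beta_{i})$, we see that $p$ and $q$ are linearly dependent. Both
have norm $1$, and hence $\|q(T)y\|=2$.

Next, $\pss{q_{i}(T)x_{i}}{A^{*}w}=\pss{q_{i}(T)Ax_{i}}{w}\to0$ for each $w\in H$.
As $\ran A^{*}$ is dense, the bounded sequence $(q_{i}(T)x_{i})$ tends weakly to
$0$. Thus the vectors $q_{i}(T)(x_{i}+y)$, which have norm less than $1$, tend
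weakly to $q(T)y$, which has norm $2$. This contradiction proves the claim.
\end{proof}

The hypothesis of Lemma \ref{LemIndep} is satisfied by powers of $T-\lambda$:

\begin{lemma}\label{LemPower}
Let $T$ be transitive, $\lambda\in\sigma(T)$ and $k\ge1$. Then $(T-\lambda)^{k}$
dominates no operator $p(T)$ with $p\in\PP_{k-1}\setminus\{0\}$.
\end{lemma}

\begin{proof}
The operator $N=T-\lambda$ has dense range and is not invertible, so there are unit
vectors $v_{i}$ with $Nv_{i}\to0$. Write $p(z)=(z-\lambda)^{j}u(z)$ with $j<k$ and
$u(\lambda)\neq0$. If $N^{k}$ dominated $p(T)$, an inequality
$\|u(T)v\|\le C\|N^{k-j}v\|$ would hold for every $v\in\ran N^{j}$, hence for every
$v\in H$. Taking $v=v_{i}$ and letting $i\to\infty$ would give $u(\lambda)=0$.
\end{proof}

We will modify the norm at infinitely many places. Our last lemma ensures that
these modifications hardly interact.

\begin{lemma}\label{LemSelect}
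Let $A\in\BH$ be injective, and let $(U_{n})_{n\ge1}$ be open subsets of
$H\times H$. Suppose that for every $n\ge1$ and every $\eta>0$ there is a pair
$(x,y)\in U_{n}$ with $\|Ax\|<\eta$ and $\|y\|<\eta$. Then there exist pairs
$(x_{n},y_{n})\in U_{n}$ such that $y_{n}\in\ran A^{*}$, $\|Ax_{n}\|\le2^{-n}$,
$\|y_{n}\|\le2^{-n}$, and
\begin{equation}\label{eq2}
\sum_{m\neq n}|\pss{Rx_{n}}{y_{m}}|\le2^{1-n}\|R\|
\qquad\textrm{for every }n\ge1\textrm{ and every }R\in\{A\}'.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $x_{m}$ and $y_{m}=A^{*}\zeta_{m}$ have been chosen for $m<n$, and set
\[
\eta_{n}=2^{-n}\Bigl(1+\sum_{m<n}(\|x_{m}\|+\|\zeta_{m}\|)\Bigr)^{-1}.
\]
Choose $(x_{n},y_{n})\in U_{n}$ with $\|Ax_{n}\|<\eta_{n}$ and
$\|y_{n}\|<\eta_{n}$. Since $U_{n}$ is open and $\ran A^{*}$ is dense, we may take
$y_{n}=A^{*}\zeta_{n}$ for some $\zeta_{n}\in H$. This completes the induction.

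For $m<n$ we have $\pss{Rx_{n}}{y_{m}}=\pss{RAx_{n}}{\zeta_{m}}$, and these terms
contribute at most $2^{-n}\|R\|$ to the sum in \eqref{eq2}. For $m>n$ we have
$\|x_{n}\|\,\|y_{m}\|\le2^{-m}$, and these terms contribute at most $2^{-n}\|R\|$
as well.
\end{proof}

\section{Proof of Theorem \ref{Th2}}\label{Sec3}

We use the following result of M\"uller and Vr\v{s}ovsk\'y \cite{MV}: if $S$ is an
operator on a Banach space and $\sum_{k\ge1}\|S^{k}\|^{-1}<\infty$, then there is a
vector $u$ such that $\|S^{k}u\|\to\infty$. The orbit of $u$ is then a non-trivial
invariant closed subset. The idea is to force this growth by creating approximate
Jordan blocks of size $3$ at a unimodular point of the spectrum.

\par\smallskip
There is nothing to prove unless $T$ is minimal, which we now suppose. Then $T$ is
transitive, so $\sigma(T)$ is connected. It cannot be contained in $\D$, for all
orbits would tend to $0$. Nor can it be contained in $\C\setminus\overline{\D}$, for
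all non-zero orbits would tend to infinity. Hence there exists
$\lambda\in\sigma(T)$ with $|\lambda|=1$. Set $N=T-\lambda$ and $A=N^{3}$, and let
$U_{n}$ be the open set of all pairs $(x,y)$ such that
\[
|\pss{x}{y}|<2^{-n},\qquad|\pss{Nx}{y}|<2^{-n},\qquad|\pss{N^{2}x}{y}-1|<2^{-n}.
\]

Let $\eta>0$. By Lemmas \ref{LemPower} and \ref{LemIndep} there is a vector $x$ with
$\|Ax\|<\eta$ and $\|p(T)x\|\ge2\|p\|/\eta$ for every $p\in\PP_{2}$. The linear
functional on $\{p(T)x;\ p\in\PP_{2}\}$ which sends $p(T)x$ to the coefficient of
$z^{2}$ in $p$ is well defined, and has norm at most $\eta/2$. If $y$ is the vector
of this space which represents it, then $\|y\|<\eta$ and $(x,y)\in U_{n}$. So Lemma
\ref{LemSelect} applies, and gives pairs $(x_{n},y_{n})\in U_{n}$.

\par\smallskip
Consider the norm
\[
|x|^{2}=\|N^{3}x\|^{2}+\sum_{m\ge1}\sum_{j=0}^{2}|\pss{N^{j}x}{y_{m}}|^{2}.
\]
As $\sum_{m}\|y_{m}\|^{2}\le1$, we have
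$\sum_{m}|\pss{N^{3}x}{y_{m}}|^{2}\le\|N^{3}x\|^{2}$, and it follows that
$|Nx|^{2}\le(\|N\|^{2}+1)|x|^{2}$. Lemma \ref{LemRenorm}, applied to the vectors
$N^{*j}y_{m}$, yields an operator $S$ which is quasi-similar to $T$.

\par\smallskip
By \eqref{eq2} and the definition of $U_{n}$, $|x_{n}|\to1$ as $n\to\infty$. For each
$j\ge3$ we have $|\pss{N^{j}x_{n}}{y_{n}}|\le\|N\|^{j-3}4^{-n}$. Therefore, for each
fixed $k\ge2$,
\[
|T^{k}x_{n}|\ge|\pss{T^{k}x_{n}}{y_{n}}|
=\Bigl|\sum_{j=0}^{k}\binom{k}{j}\lambda^{k-j}\pss{N^{j}x_{n}}{y_{n}}\Bigr|
\longrightarrow\binom{k}{2}\qquad(n\to\infty).
\]
Thus $\|S^{k}\|\ge k(k-1)/2$ for every $k\ge2$, and $S$ has an orbit which tends to
infinity. Theorem \ref{Th2} follows. \qed

\section{Proof of Theorem \ref{Th3}}\label{Sec4}

That (2) implies (1) is the theorem of \cite{BCP} quoted in the introduction.

\begin{proof}[Proof that \emph{(1)} implies \emph{(3)}]
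Let $S$ be an operator which is not transitive, and let $X$ and $Y$ be
quasi-affinities with $XT=SX$ and $YS=TY$. Then $A=YX$ is a non-zero element of
$\{T\}'$. Suppose that it dominates $p(T)$ for some polynomial $p\neq0$. Then
$p(T)=BA$ for some $B\in\BH$, so that $p(S)X=Xp(T)=XBYX$. Since $X$ has dense range,
\[
p(S)=XBY .
\]
Let $u\neq0$. As $Yp(S)u=p(T)Yu\neq0$, the vector $p(S)u$ is of the form $Xv$ with
$v\neq0$. Now $v$ is cyclic for $T$, so $Xv=p(S)u$ is cyclic for $S$, and hence so is
$u$. This means that $S$ is transitive, a contradiction.
\end{proof}

The main point is that (3) implies (2). Replacing $T$ by $T/r$, which does not affect
(3), we suppose for the rest of this section that $T$ is transitive, that $\|T\|<1$,
and that $A$ is given by (3). We first show that any square-summable sequence can be
approximately read along the orbit of a vector which $A$ almost annihilates.

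\begin{lemma}\label{LemRead}
Let $h=(h_{k})_{k\ge0}\in\ell^{2}$, $\varepsilon>0$ and $\eta>0$. There exist
$x,y\in H$ such that $\|Ax\|\le\eta$, $\|y\|\le\eta$, and
\[
\sum_{k\ge0}|\pss{T^{k}x}{y}-h_{k}|^{2}\le\varepsilon^{2}.
\]
\end{lemma}

\begin{proof}
We may suppose that $\|h\|>\varepsilon$, as otherwise $x=y=0$ will do. For
$f=\sum_{k}f_{k}z^{k}$ in $H^{2}(\D)$, the series $f(T)=\sum_{k}f_{k}T^{k}$ converges
in norm. Set
\[
\mathcal C=\Bigl\{f\in H^{2}(\D);\ \|f\|\le1\ \textrm{ and }\
\Bigl|\sum_{k\ge0}f_{k}h_{k}\Bigr|\ge\varepsilon\Bigr\}.
\]
This set is weakly compact, hence compact for the topology of uniform convergence on
compact subsets of $\D$, and it does not contain $0$.

We claim that there are $L\ge0$ and $C>0$ with the following property: for each
$f\in\mathcal C$ there is a monic polynomial $p\in\PP_{L}$ such that
\begin{equation}\label{eq3}
\|p(T)x\|\le C\,\|f(T)x\|\qquad\textrm{for every }x\in H.
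\end{equation}
By compactness it suffices to prove this for $f$ in a neighbourhood of a given
$g\in\mathcal C$. Choose $\rho\in(\|T\|,1)$ such that $g$ does not vanish on the circle
$|z|=\rho$, and let $d$ be the number of zeros of $g$ in $\rho\D$, counted with
multiplicity. There is $\delta>0$ such that every $f$ close enough to $g$ satisfies
$|f|\ge\delta$ on this circle and, by Rouch\'e's theorem, has exactly $d$ zeros in
$\rho\D$. Let $p$ be the monic polynomial of degree $d$ with these zeros. The function
$\varphi=p/f$ is holomorphic in a neighbourhood of $\rho\overline{\D}$, and
$|\varphi|\le2^{d}/\delta$ on $|z|=\rho$. The Cauchy estimates give
\[
\|\varphi(T)\|\le\frac{2^{d}}{\delta}\cdot\frac{\rho}{\rho-\|T\|}.
\]
Since $p(T)=\varphi(T)f(T)$, the claim follows.

Monic polynomials have norm at least $1$. So by Lemma \ref{LemIndep} and \eqref{eq3}
there is a vector $x$ such that
\begin{equation}\label{eq4}
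\|Ax\|\le\eta\qquad\textrm{and}\qquad
\eta\,\|f(T)x\|\ge\|h\|\quad\textrm{for every }f\in\mathcal C.
\end{equation}
The set $E=\{(\pss{T^{k}x}{y})_{k\ge0};\ \|y\|\le\eta\}$ is a convex, balanced and
weakly compact subset of $\ell^{2}$, and we have to show that
$\dist(h,E)\le\varepsilon$. If this were false, the Hahn--Banach theorem would provide
$f\in H^{2}(\D)$ of norm $1$ such that
\[
\|h\|\ge\Bigl|\sum_{k\ge0}f_{k}h_{k}\Bigr|
>\varepsilon+\sup_{\|y\|\le\eta}\Bigl|\sum_{k\ge0}f_{k}\pss{T^{k}x}{y}\Bigr|
=\varepsilon+\eta\,\|f(T)x\|.
\]
This function would belong to $\mathcal C$ and contradict \eqref{eq4}.
\end{proof}

\begin{proof}[Proof that \emph{(3)} implies \emph{(2)}]
Let $(\lambda_{n})_{n\ge1}$ be a dense sequence of points of $\D$ in which each term
appears infinitely often. Set $h^{(n)}=(\lambda_{n}^{k})_{k\ge0}$. This vector of
$\ell^{2}$ has norm at least $1$, and it is an eigenvector of the backward shift for
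the eigenvalue $\lambda_{n}$. The sets
\[
U_{n}=\bigl\{(x,y)\in H\times H;\
\bigl\|(\pss{T^{k}x}{y})_{k\ge0}-h^{(n)}\bigr\|_{\ell^{2}}<2^{-n}\bigr\}
\]
are open, and by Lemma \ref{LemRead} they satisfy the hypothesis of Lemma
\ref{LemSelect}. Let $(x_{n},y_{n})$ be the pairs given by that lemma, and consider the
norm
\[
|x|^{2}=\|Ax\|^{2}+\sum_{m\ge1}\sum_{k\ge0}|\pss{T^{k}x}{y_{m}}|^{2}.
\]
The vectors $T^{*k}y_{m}$ belong to $\ran A^{*}$ and their norms are square-summable.
Moreover
\[
|T^{j}x|^{2}\le\|T\|^{2j}\|Ax\|^{2}+\sum_{m\ge1}\sum_{k\ge j}|\pss{T^{k}x}{y_{m}}|^{2}
\qquad(j\ge0).
\]
The right-hand side is at most $|x|^{2}$, and tends to $0$ as $j\to\infty$. So Lemma
\ref{LemRenorm} gives a contraction $S$ which is quasi-similar to $T$, and $S^{j}\to0$
strongly. In particular $S$ is completely non-unitary.

Let us show that the vectors $x_{n}$ are approximate eigenvectors of $S$. On the one
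hand, $|x_{n}|\ge\|h^{(n)}\|-2^{-n}\ge1/2$. On the other hand, put
$v_{n}=(T-\lambda_{n})x_{n}$. Then $\|Av_{n}\|\le2^{1-n}$. The sequence
$(\pss{T^{k}v_{n}}{y_{n}})_{k}$ is the image of $(\pss{T^{k}x_{n}}{y_{n}})_{k}$ under
the backward shift minus $\lambda_{n}$. This operator has norm at most $2$ and
annihilates $h^{(n)}$, so the image has norm at most $2^{1-n}$. Lastly, \eqref{eq2}
applied to $R=T^{k}(T-\lambda_{n})$ gives
\[
\sum_{k\ge0}\sum_{m\neq n}|\pss{T^{k}v_{n}}{y_{m}}|\le\frac{2^{2-n}}{1-\|T\|}.
\]
Hence $|v_{n}|\to0$. Each point $\lambda_{n}$ thus belongs to the approximate point
spectrum of $S$, which is closed, and is therefore equal to $\overline{\D}$.

Since $T$ has no eigenvalue, neither has $S$. So for each $\lambda\in\overline{\D}$ the
operator $S-\lambda$ is injective and not bounded below, and its range is not closed.
The essential spectrum of $S$ is then $\overline{\D}$, and $S$ is a (BCP)-operator.
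\end{proof}

This completes the proof of Theorem \ref{Th3}.

\section{Proof of Theorem \ref{Th1}}\label{Sec5}

We give two sufficient conditions for assertion (3) of Theorem \ref{Th3}. The first
one produces a function of $T$ which vanishes to infinite order at a point of the
spectrum.

\begin{proposition}\label{PropSector}
Let $T$ be transitive and $\lambda\in\sigma(T)$. Suppose that there are an integer
$k\ge1$ and a sector
\[
\Sigma=\{\lambda+se^{i\theta};\ s>0,\ |\theta-\theta_{0}|\le\delta\},
\qquad 0<\delta<\pi,
\]
disjoint from $\sigma(T)$, such that $\|(z-T)^{-1}\|=O(|z-\lambda|^{-k})$ as
$z\to\lambda$ in $\Sigma$. Then $T$ satisfies assertion \emph{(3)} of Theorem
\emph{\ref{Th3}}.
\end{proposition}

\begin{proof}
Assertion (3) is unchanged by translations and rotations of $T$, so we may suppose
that $\lambda=0$ and $\theta_{0}=\pi$. Fix $R>\|T\|$, and let $\Gamma$ be the positively
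oriented boundary of
\[
\Omega=\{z;\ 0<|z|<R,\ |\arg z|<\pi-\delta\}.
\]
If $f$ is holomorphic in $\Omega$, continuous on $\overline{\Omega}$ and $O(|z|^{k})$
at $0$, the formula
\[
\Phi(f)=\frac{1}{2\pi i}\int_{\Gamma}f(z)(z-T)^{-1}\,dz
\]
defines an element of $\{T\}'$. As $\int_{\Gamma}f(z)\,dz=0$, we have
$\Phi(zf)=\Phi(f)\,T$. Also $\Phi(z^{k})=T^{k}$. Indeed, $z^{k}(z-T)^{-1}$ is
holomorphic at each point of $\Sigma$ and remains bounded as $z\to0$ in $\Sigma$, so
that by Cauchy's theorem $\Gamma$ can be replaced by the circle $|z|=R$ in this case.

For $t>0$ let $f_{t}(z)=z^{k}\exp(-tz^{-1/2})$, with the principal branch of the
square root. On $\overline{\Omega}\setminus\{0\}$ we have
$\operatorname{Re}z^{-1/2}\ge|z|^{-1/2}\sin(\delta/2)$. By dominated convergence,
$\Phi(f_{t})\to T^{k}$ in norm as $t\to0$. Since $T^{k}\neq0$, we can fix $t>0$ such that
$A=\Phi(f_{t})$ is non-zero.

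For every $n\ge1$ the function $z^{-n}f_{t}$ is still $O(|z|^{k})$ at $0$, and
$A=\Phi(z^{-n}f_{t})\,T^{n}$. So every power of $T$ dominates $A$. If $A$ dominated
$p(T)$ for some $p\neq0$, then $T^{n}$ would dominate $p(T)$ for $n>\deg p$, which Lemma
\ref{LemPower} forbids.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor4}]
We may suppose that $T$ is transitive, and by Theorem \ref{Th3} it is enough to check
the hypothesis of Proposition \ref{PropSector}.

In case (a), take $k$ to be an integer and choose $\lambda\in\sigma(T)$ with
$|\lambda|=1$. The Neumann series gives $\|(z-T)^{-1}\|\le C(|z|-1)^{-k-1}$ for
$1<|z|\le2$. On the sector of half-angle $\pi/4$ around the outer normal to the unit
circle at $\lambda$ we have $|z|-1\ge|z-\lambda|/\sqrt2$, and the hypothesis follows.

In case (b), let $\lambda\in\sigma(T)$ be a boundary point of the numerical range $W$ of
$T$, which is convex. We have $\|(z-T)^{-1}\|\le1/\dist(z,W)$ outside $\overline{W}$, and
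we take the sector of half-angle $\pi/4$ around an outer normal to $W$ at $\lambda$.

A non-zero operator whose norm equals its spectral radius has a scalar multiple
satisfying (a). It is classical that a Toeplitz operator has norm and spectral radius
both equal to the essential supremum of the modulus of its symbol.
\end{proof}

The second condition requires no estimate of the resolvent.

\begin{proposition}\label{PropQnil}
Let $T$ be transitive and quasinilpotent. Suppose that there are $k\ge1$ and a sequence
of polynomials $(q_{n})$ such that $T^{k+1}q_{n}(T)\to T^{k}$ in the strong operator
topology. Then $T$ satisfies assertion \emph{(3)} of Theorem \emph{\ref{Th3}}.
\end{proposition}

\begin{proof}
Suppose that (3) fails. For each polynomial $p\neq0$, the operator $p(T)$ is the product
of an invertible operator and a power of $T$. So each non-zero element of $\{T\}'$
dominates a power of $T$. Let $\mathcal J$ be the norm closure of the space of
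operators $T^{k+1}q(T)$, where $q$ is a polynomial. The non-empty open subset
$\mathcal J\setminus\{0\}$ of $\mathcal J$ is covered by the closed sets
\[
\mathcal J_{L,C}=\{A\in\mathcal J;\ \|T^{L}x\|\le C\|Ax\|\textrm{ for every }x\in H\},
\qquad L,C\in\N .
\]
By the Baire category theorem, one of them contains a ball of $\mathcal J$ centred at an
operator of the form $T^{k+1}q(T)$. Put $Q=Tq(T)$, which is quasinilpotent.

The sequence $B_{n}=T^{k+1}q_{n}(T)$ lies in $\mathcal J$, and it is bounded by the uniform
boundedness principle. So there is $\delta>0$ such that $QT^{k}+\mu B_{n}\in\mathcal J_{L,C}$
for all $n$ and all $\mu\in\C$ with $|\mu|\le\delta$. Letting $n\to\infty$, we get
\[
\|T^{L}x\|\le C\,\|T^{k}(Q+\mu)x\|\qquad(x\in H,\ |\mu|\le\delta).
\]
Hence $\|T^{L}(Q+\mu)^{-1}\|\le C\|T^{k}\|$ for $0<|\mu|\le\delta$. The function
$\mu\mapsto T^{L}(Q+\mu)^{-1}$ is holomorphic on $\C\setminus\{0\}$, bounded near $0$, and
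tends to $0$ at infinity. By Liouville's theorem it vanishes identically. Thus $T^{L}=0$,
which is impossible for a transitive operator.
\end{proof}

We now appeal to the following two results.

\begin{enumerate}
\item[(E1)] (Badea \cite[Theorem A(iv)]{B}, applied with $E=\emptyset$.) There is an
operator $T\in\BH$ for which every non-zero vector is hypercyclic, and such that
$\|T^{n}\|=O(n)$.
\item[(E2)] (Badea and O'Loughlin \cite[Theorem A and Lemma 6.1]{BO}.) There are a
transitive quasinilpotent operator $T\in\BH$, scalars $c_{n}$ and integers
$k_{n}\to\infty$ such that $c_{n}T^{k_{n}}\to T^{2}$ in the strong operator topology.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{Th1}]
The operator $T$ of (E1) is minimal. Its spectral radius is at most $1$ by the growth
condition, and at least $1$ since it has a dense orbit. As seen in the proof of Corollary
\ref{Cor4}, Proposition \ref{PropSector} applies to it. By Theorem \ref{Th3}, $T$ is
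quasi-similar to a non-zero multiple $S$ of a (BCP)-operator, and $S$ is reflexive by
\cite{BFLP}.

The operator $T$ of (E2) satisfies the hypothesis of Proposition \ref{PropQnil} with
$k=2$. So for $r>\|T\|$ the transitive quasinilpotent operator $T/r$ is quasi-similar to a
(BCP)-operator, which is a reflexive contraction.
\end{proof}

We end with a consequence which may be compared with the theorem of \cite{GR}. The
auxiliary operator $V$ is no longer unitary, but it commutes with $S$, and there is no
alternative in the conclusion.

\begin{proposition}\label{PropEnd}
There exist a reflexive operator $S\in\BH$ and an operator $V$ commuting with $S$ such that
$Vu$ is hypercyclic for $S$ for every non-zero vector $u\in H$. In particular, $S$ and $V$
generate a minimal action of the semi-group $\N^{2}$ on $H$, and none of the non-trivial
invariant closed subspaces of $S$ is invariant under $V$.
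\end{proposition}

\begin{proof}
Let $T$ and $S$ be given by the first assertion of Theorem \ref{Th1}, and let $X$ and $Y$ be
quasi-affinities with $XT=SX$ and $YS=TY$. Then $V=XY$ commutes with $S$. If $u\neq0$, the
vector $Yu$ is non-zero, so its orbit under $T$ is dense. Since $S^{n}Vu=XT^{n}Yu$ and $X$ has
dense range, the orbit of $Vu$ under $S$ is dense too.
\end{proof}

\end{document}
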